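\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\mathrm{Ent}}

\title[Ancient low entropy flows and sliding in time]{Ancient low entropy flows, sliding in time, and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi-Haslhofer-Hershkovits that the plane, the sphere, the cylinder, the bowl and the oval are the only ancient, unit-regular, cyclic, integral Brakke flows in $\R^3$ with entropy at most $\sqrt{2\pi/e}$. The main point is that mean convexity can be proved first, by a soft argument. Namely, if a nonflat flow passes through some point twice, then compactness and the strong maximum principle force it to do so at larger and larger scales, which is incompatible with its blowdown. Convexity follows quickly, and the bowl is then identified by two Liouville-type arguments for derivatives of the arrival time. The proof uses no fine neck analysis, no shrinker barriers, no Lojasiewicz inequality and no moving planes.
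\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of the mean curvature flow
\begin{equation}
(\partial_t x)^\perp=\mathbf{H}(x)\qquad\qquad (x\in M_t\subset\R^3)
\end{equation}
are modelled on ancient solutions. If the initial surface is mean convex, then these models are smooth, convex and noncollapsed \cite{White_nature,HK}, and they have been classified by Brendle-Choi \cite{BC} and Angenent-Daskalopoulos-Sesum \cite{ADS}. For a general initial surface, a blowup limit near a cylindrical singularity is a priori only a weak solution with an entropy bound. Choi-Haslhofer-Hershkovits \cite{CHH} proved that the list of models is nevertheless the same, and deduced the mean convex neighborhood conjecture and the uniqueness of the flow through spherical and cylindrical singularities.

The purpose of this article is to give a simple proof of their classification. Section \ref{sec_intro_class} contains the statement and a discussion of the known proofs, and Section \ref{sec_outline} describes the new one.

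\subsection{Classification of ancient low entropy flows}\label{sec_intro_class}

For a Brakke flow $\M=\{\mu_t\}$ in $\R^3$, a space-time point $X=(x,t)$ and a scale $r>0$, set
\begin{equation}
\Theta_X(r)=\int \frac{1}{4\pi r^2}\,e^{-\frac{|y-x|^2}{4r^2}}\,d\mu_{t-r^2}(y),\qquad \Ent[\M]=\sup_{X,r}\Theta_X(r).
\end{equation}
The plane, the sphere and the cylinder have entropy $1$, $4/e\approx 1.47$ and $\sqrt{2\pi/e}\approx 1.52$, respectively. The remaining terminology is recalled in Section \ref{sec_prelim}.

\begin{definition}[{ancient low entropy flows, \cite[Def. 1.1]{CHH}}]
An \emph{ancient low entropy flow} is a nonempty, ancient, unit-regular, cyclic, integral Brakke flow $\M$ in $\R^3$ with $\Ent[\M]\leq\sqrt{2\pi/e}$. It is defined up to its extinction time, after which we set $\mu_t=0$. We call it \emph{nonflat} if it is not a static plane.
\end{definition}

\begin{theorem}[{classification, \cite[Thm. 1.2]{CHH}}]\label{thm_main}
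The only ancient low entropy flows are
\begin{itemize}
\item the static planes,
\item the round shrinking spheres,
\item the round shrinking cylinders,
\item the translating bowl solitons, and
\item the ancient ovals.
\end{itemize}
\end{theorem}

Here, the bowl is the rotationally symmetric translator that crosses its axis, which is unique up to scaling and rigid motion \cite{AW,CSS}, and the oval is the compact solution constructed in \cite{White_nature,HH}.

Let us review the known proofs. The original one \cite{CHH}, which was extended to higher dimensions in \cite{CHHW}, starts with a fine neck analysis, i.e. with sharp asymptotics for the deviation from the cylinder as $t\to-\infty$. This requires the Lojasiewicz inequality of Colding-Minicozzi \cite{CM}, a foliation by shrinkers, and the ODE lemma of Merle-Zaag \cite{MZ}. It is followed by cap size estimates, the neck improvement theorem from \cite{BC}, and the method of moving planes. Bamler-Lai \cite{BL1,BL2} classified ancient asymptotically cylindrical flows in all dimensions, by means of a far-reaching refinement of the asymptotic analysis. The simplest proof that we know of is the recent one by Choi-Haslhofer \cite{CH_fast}, which also works in higher dimensions. It takes the fine expansions and shrinker barriers from Du-Zhu \cite{DZ} as its input, and replaces the later steps by a comparison with a best fitting bowl and by an estimate for the size of the neck region. In all these proofs, the sign of the mean curvature is derived from precise asymptotics.

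The proof below is confined to $\R^3$, but it needs no asymptotic expansion and no rate of convergence. It does not even need to know in advance that the axis of the asymptotic cylinder is unique. Beyond the basic theory of Brakke flows and of linear parabolic equations, we quote two results, both of which enter \cite{CHH} in the same way. The first is the classification of low entropy shrinkers by Bernstein-Wang \cite{BW}. The second is the uniqueness of the oval \cite{ADS}, which is applied in the very last step, to a flow that we have already shown to be smooth, compact, convex and noncollapsed.\footnote{If an ancient oval is defined as in \cite{ADS}, namely as a compact, smooth, noncollapsed ancient flow that is not selfsimilar, then the second result is not needed.} The noncompact case is treated from scratch, without quoting \cite{BC} or a uniqueness theorem for convex translators. The applications in \cite[Sec. 8]{CHH} follow from Theorem \ref{thm_main} as explained there.

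\subsection{Outline of the proof}\label{sec_outline}

In Section \ref{sec_coarse}, we collect some coarse properties. In particular, a nonflat ancient low entropy flow blows down to a sphere or a cylinder, and any conclusion of the strong maximum principle propagates back to this blowdown.

Section \ref{sec_sliding} is the heart of the paper. We say that the flow has a \emph{return of size $r$} if it passes through the same point at two times that differ by $r^2$. We show that near any return there is another one that is larger by a definite factor. Indeed, otherwise some limit flow would touch its own time translate from one side, and so the two would agree all the way back to the blowdown, which is absurd. (A flat limit needs a separate short argument.) Iterating, a single return produces a return of the blowdown, but spheres and cylinders have none. Thus there are no returns, and as a consequence $\mathbf{H}\neq 0$.

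This is a form of the sliding method of Berestycki-Nirenberg \cite{BN}. Sliding in time has been used by Berestycki-Hamel \cite{BH} and Grenier-Hamel \cite{GH} to prove monotonicity for reaction-diffusion equations. In our setting there is no preferred scale and no control at spatial infinity, so there is no position from which to start sliding. The new ingredient is to replace the starting position by a local, scale invariant selection of returns, in the spirit of point selection arguments such as those in \cite{Perelman}.

In Section \ref{sec_convex}, we deduce noncollapsing and convexity. For the latter we apply the strong maximum principle on an extremal flow, following White \cite{White_nature} and Haslhofer-Kleiner \cite{HK}.

In Section \ref{sec_class}, we finish the classification. If the flow is noncompact, then its arrival time $u$ satisfies $\partial_3u\geq 0$ in suitable coordinates. An explicit barrier shows that solutions of the linearized equation cannot concentrate on the axis when we blow down, so that Liouville theorems on the cylinder carry over to the flow. This use of nonconcentration is modelled on Simon \cite{Simon}. We infer that $\partial_3u$ is constant, and then that $u$ is rotationally symmetric. The latter step relies on the fast decay of the higher Fourier modes on the cylinder, which is the idea behind the neck improvement theorem of Brendle-Choi \cite{BC}. Selfsimilarity is established before symmetry also in \cite{CH_revisit}, there by means of the fine neck theorem and Hamilton's Harnack inequality.

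\section{Preliminaries}\label{sec_prelim}

\subsection{Brakke flows}

We use Brakke flows as in \cite{Brakke,Ilmanen}. Such a flow is \emph{integral} if $\mu_t$ is integer rectifiable for almost every $t$, and \emph{cyclic} if the associated flat chain mod $2$ has no boundary for almost every $t$. By Huisken's monotonicity formula \cite{Huisken,White_strat}, the function $r\mapsto\Theta_X(r)$ is nondecreasing, and if it is constant then the flow is backwardly selfsimilar about $X$. Its limit for $r\to0$ is the density $\Theta_X$. A point is \emph{regular} if the flow is smooth with multiplicity one in a full space-time neighborhood of it, and the flow is \emph{unit-regular} if all points of density one are regular.

We write $\M$ also for the space-time support, which is the closed set $\{\Theta_X\geq 1\}$, and $M_t$ for its time slices. The support satisfies the avoidance principle: its distance from any compact smooth flow is nondecreasing \cite[Sec. 10]{Ilmanen}. We denote parabolic dilations by $\D_\lambda(x,t)=(\lambda x,\lambda^2t)$, and use the distance $d((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$.

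The following statement combines Ilmanen's compactness theorem \cite[Sec. 7]{Ilmanen}, White's closure theorem \cite[Thm. 4.2]{White_currents}, and the local regularity theorem \cite{Brakke,White_reg}, \cite[Thm. 4.2]{SW}. We will often use it without mention.

\begin{theorem}[compactness]\label{thm_compactness}
If the ancient low entropy flows $\M^i$ all meet a fixed compact subset of space-time, then a subsequence converges to an ancient low entropy flow $\M$, in the sense that $\mu^i_t\to\mu_t$ for all $t$. Limits of points of $\M^i$ belong to $\M$, and near each regular point of $\M$ the convergence is smooth with multiplicity one.
\end{theorem}

\subsection{Tangent flows, shrinkers and ovals}

A \emph{tangent flow} at $X\in\M$ is a limit of $\D_{1/r_i}(\M-X)$ with $r_i\to0$, and a \emph{blowdown} is a limit of $\D_{1/r_i}\M$ with $r_i\to\infty$. Both are selfsimilarly shrinking for $t<0$. The Gaussian area of a tangent flow equals $\Theta_X$, and that of a blowdown equals $\lim_{r\to\infty}\Theta_X(r)$ for every $X$.

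\begin{theorem}[{Bernstein-Wang \cite[Cor. 1.2]{BW}}]\label{thm_BW}
A smooth properly embedded shrinker in $\R^3$ with entropy at most $\sqrt{2\pi/e}$ is a plane, a round sphere or a round cylinder.
\end{theorem}

A smooth flow with $H>0$ is \emph{$\alpha$-noncollapsed} if at each $x\in M_t$ the two open balls of radius $\alpha/H$ that are tangent to $M_t$ at $x$ are disjoint from $M_t$.

\begin{theorem}[{Angenent-Daskalopoulos-Sesum \cite[Thm. 1.4]{ADS}}]\label{thm_ADS}
An ancient $\alpha$-noncollapsed flow of smooth closed convex surfaces in $\R^3$ is either selfsimilarly shrinking or, up to rigid motion, time translation and scaling, the ancient oval from \cite{White_nature,HH}.
\end{theorem}

The hypothesis of uniform two-convexity in \cite{ADS} is automatic for surfaces.

\section{Coarse properties}\label{sec_coarse}

\subsection{Singularities and blowdowns}

The first proposition is known, see \cite{BW} and \cite[Sec. 3.1]{CHH}. We include its short proof for completeness.

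\begin{proposition}[singularities and blowdowns]\label{prop_coarse}
Let $\M$ be an ancient low entropy flow.
\begin{enumerate}
\item[(i)] If $\M$ is nonflat, then every blowdown is a round shrinking sphere or cylinder.
\item[(ii)] If $\M$ is not a round shrinking cylinder, then every singular point $(y,s)$ is spherical. Namely, in a space-time neighborhood $\M$ consists of $(y,s)$ and a flow of smooth spheres $\Sigma_t$, $t<s$, such that $(s-t)^{-1/2}(\Sigma_t-y)$ converges smoothly to the round sphere of radius $2$ as $t\nearrow s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the time $-1$ slice of a tangent flow or blowdown. Any tangent cone $\mathcal{C}$ to it is a stationary integral cone with densities less than $2$, and is cyclic by \cite[Thm. 3.3]{White_currents}. A tangent cone to $\mathcal{C}$ away from the vertex consists of half-planes with a common edge. Their number is even and less than $4$, so they form a plane. By Allard's theorem \cite{Allard} the link of $\mathcal{C}$ is thus smooth, hence a great circle. By Allard's theorem again the slice is smooth with multiplicity one, so Theorem \ref{thm_BW} applies to it. Note also that a flow that agrees with a shrinking sphere or cylinder up to its singular time is empty afterwards, by monotonicity.

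If a blowdown is a plane, then $\Theta_X(r)\equiv1$ for all $X\in\M$, so $\M$ is a static plane by the equality case of the monotonicity formula and unit-regularity. This proves (i). If a tangent flow is a cylinder, then $\Theta_X(r)\equiv\sqrt{2\pi/e}$, so $\M$ is that cylinder. Hence in (ii) all tangent flows at $(y,s)$ are the shrinking sphere, and the description follows from Theorem \ref{thm_compactness}, applied on parabolic annuli at all small scales.
\end{proof}

If $X$ is a regular point of a nonflat ancient low entropy flow, then $\Theta_X(r)$ increases from $1$ to at least $4/e$. Hence,
\begin{equation}
R(X):=\sup\{r>0\,:\,\Theta_X(r)\leq 5/4\}
\end{equation}
is positive and finite. It will serve as the regularity scale.

\begin{lemma}[regularity scale]\label{lemma_scale}
Let $\M^i\to\M$ be a convergent sequence of nonflat ancient low entropy flows.
\begin{enumerate}
\item[(i)] If the space-time origin is a regular point of each $\M^i$ with $R(0)=1$, then $\M$ is nonflat and the origin is a regular point of $\M$.
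\item[(ii)] If $\M$ is a plane and $X_i\in\M^i$ is a bounded sequence, then $R(X_i)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entropy bound controls the area ratios, so Gaussian integrals pass to the limit. In case (i) we get $\Theta_0(1/2)\leq 5/4\leq\Theta_0(2)$ for $\M$. The first inequality shows that $0$ is regular, since singular points have density at least $4/e$, and the second one shows that $\M$ is not a plane. In case (ii) the convergence is smooth, so $\Theta_{X_i}(r)\to1$ for each fixed $r$.
\end{proof}

\subsection{Propagation back in time}

We call a set $\N\subseteq\M$ \emph{backward open} if each $(y,s)\in\N$ has a space-time neighborhood $U$ such that $\M\cap U\cap\{t\leq s\}\subseteq\N$. This is the kind of set that the strong maximum principle produces.

\begin{lemma}[backward propagation]\label{lemma_prop}
Let $\M$ be a nonflat ancient low entropy flow, and let $\N\subseteq\M$ be nonempty, closed and backward open. Then there are $X_i\in\N$ and $\lambda_i\to0$ such that $\D_{\lambda_i}\M$ converges to a round shrinking sphere or cylinder, and $\D_{\lambda_i}X_i$ converges to a regular point of it.
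\end{lemma}

\begin{proof}
Fix $(x_0,t_0)\in\N$, and let $\varphi=|x-x_0|^2+5(t-t_0)$. Given $t_1<t_0$, the function $\varphi$ attains a nonpositive minimum over $\N\cap\{t_1\leq t\leq t_0\}$ at some point $(y,s)$. We claim that $s=t_1$. Otherwise, $\varphi\geq\varphi(y,s)$ at all nearby points of $\M$ with $t\leq s$. If $(y,s)$ is regular, this contradicts $(\partial_t-\Delta)\varphi=1$. If it is singular, then by Proposition \ref{prop_coarse} for $t$ slightly less than $s$ there is an $x\in M_t$ with $|x-y|^2<5(s-t)$ and $\langle x-y,y-x_0\rangle\leq0$. Then $\varphi(x,t)<\varphi(y,s)$, which is again a contradiction.

Hence, there are $X_i=(x_i,t_i)\in\N$ with $t_i\to-\infty$ and $|x_i-x_0|^2\leq5(t_0-t_i)$. Taking $\lambda_i=|t_i|^{-1/2}$, along a subsequence $\D_{\lambda_i}X_i$ converges to a point in the time $-1$ slice of a blowdown.
\end{proof}

\section{Sliding in time}\label{sec_sliding}

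The goal of this section is Theorem \ref{thm_no_return}, which says that a nonflat ancient low entropy flow visits each point at most once and has nonvanishing mean curvature.

\begin{definition}[return]
A \emph{return} of $\M$ is a pair $(X,r)$, where $X=(x,t)$ and $r>0$, such that both $(x,t)$ and $(x,t-r^2)$ belong to $\M$. We call $r$ its \emph{size}.
\end{definition}

A round shrinking sphere or cylinder has no returns, whereas a static plane has returns of all sizes.

\subsection{Returns under limits}

\begin{proposition}[no touching in the limit]\label{prop_touch}
Let $\M^i\to\M$ be a convergent sequence of ancient low entropy flows with nonflat limit, and let $r_i>0$ converge to $r\in[0,\infty)$. Suppose that $\M^i$ has no return $(X,r_i)$ with $d(X,0)\leq i$.
\begin{enumerate}
\item[(i)] If $r=0$, then $\mathbf{H}\neq0$ at all regular points of $\M$.
\item[(ii)] If $r>0$, then $\M$ has no return of size $r$.
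\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions hold for a cylinder, so we can assume that all singularities of $\M$ are spherical, and in particular isolated.

(i) Let $\N$ be the set of regular points of $\M$ with $\mathbf{H}=0$. It is closed, since $\mathbf{H}\neq0$ near a spherical singularity. Near any $Y\in\N$ we can write $\M^i$ and $\M$ as graphs of functions $f_i\to f$, defined on a disk times an interval. By assumption, the difference quotient
\begin{equation}\label{eq_quot}
r_i^{-2}\big(f_i(y,t)-f_i(y,t-r_i^2)\big)
\end{equation}
has no zeros, so it has a fixed sign. It converges to $\partial_tf$. Hence, the scalar mean curvature $H=\partial_tf/\sqrt{1+|Df|^2}$ does not change sign near $Y$. The strong maximum principle for $(\partial_t-\Delta)H=|A|^2H$ now shows that $\N$ is backward open. Since spheres and cylinders have $\mathbf{H}\neq0$, Lemma \ref{lemma_prop} (backward propagation) yields $\N=\emptyset$.

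(ii) Let $\M'=\M+(0,r^2)$. We have to show that the closed set $\N=\M\cap\M'$ is empty. We first check that it is backward open. Let $Y=(y,s)\in\N$.

Suppose that $Y$ is regular for both flows. Near $Y$ they are graphs over a common plane, and so are their approximations $\M^i$ and $\M^i+(0,r_i^2)$. By assumption the latter two graphs are disjoint, hence ordered. Thus the graphs of $\M$ and $\M'$ are weakly ordered and touch at $Y$. By the strong maximum principle they agree near $Y$ for $t\leq s$.

Suppose next that $Y$ is singular for one of the two flows, and let $\Sigma_t$ be the corresponding spheres, where $t<s$ is close to $s$. Since the other flow also reaches $Y$, by the avoidance principle its time $t$ slice meets $\Sigma_t$. All points of this intersection are regular for both flows, so by the previous paragraph the intersection is open and closed in $\Sigma_t$. Hence, the other flow contains all these spheres. It is therefore singular at $Y$ as well, and the two flows agree near $Y$.

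Now, if $\N\neq\emptyset$, let $X_i\in\N$ and $\lambda_i\to0$ be as in Lemma \ref{lemma_prop}. Then $(\D_{\lambda_i}X_i,\lambda_ir)$ is a return of $\D_{\lambda_i}\M$. Passing to the limit in the corresponding difference quotient, as in \eqref{eq_quot}, we find a regular point of a sphere or cylinder at which $\mathbf{H}=0$. This contradiction proves the proposition.
\end{proof}

\begin{corollary}[zeros of the mean curvature]\label{cor_zero}
There is a universal constant $c>0$ with the following property. If $X$ is a regular point of a nonflat ancient low entropy flow and $\mathbf{H}(X)=0$, then the flow has a return $(X',r')$ with
\begin{equation}
r'\geq cR(X)\qquad\textrm{and}\qquad d(X,X')\leq R(X)/c.
\end{equation}
\end{corollary}

\begin{proof}
Otherwise, there are counterexamples $\M^i$ for $c=1/i$, which we normalize such that $X=0$ and $R(X)=1$. By Lemma \ref{lemma_scale} (regularity scale) a subsequence converges to a nonflat flow for which $0$ is a regular point, and by smooth convergence $\mathbf{H}(0)=0$. This contradicts Proposition \ref{prop_touch}(i) with $r_i=1/i$.
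\end{proof}

\subsection{Growth of returns and mean convexity}

\begin{proposition}[growth of returns]\label{prop_growth}
There is a universal constant $\Lambda<\infty$ with the following property. If a nonflat ancient low entropy flow has a return $(X,r)$, then it has a return $(X',r')$ with
\begin{equation}\label{eq_growth}
r'\geq(1+\Lambda^{-1})\,r\qquad\textrm{and}\qquad d(X,X')\leq\Lambda r'.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise, there are counterexamples $\M^i$ for $\Lambda=i$, which we normalize such that $X=0$ and $r=1$. A subsequence converges to a flow $\M$ that contains $(0,0)$ and $(0,-1)$, and thus has a return of size $1$. By Proposition \ref{prop_touch}(ii) with $r_i=1+1/i$, the limit $\M$ must be a plane.

Hence, for large $i$, near $\{0\}\times[-1,0]$ the flow $\M^i$ is the graph of a small smooth function $f_i$ over this plane, and $f_i(0,-1)=f_i(0,0)=0$. Rolle's theorem gives a regular point $X_i\in\M^i$ with $\mathbf{H}(X_i)=0$ and $d(X_i,0)\leq1$. By Lemma \ref{lemma_scale} we have $R(X_i)\to\infty$. So Corollary \ref{cor_zero} provides returns $(X_i',r_i')$ of $\M^i$ with $r_i'\to\infty$ and $d(X_i',0)\leq1+c^{-2}r_i'$. For large $i$ they satisfy \eqref{eq_growth} with $\Lambda=i$, contrary to the choice of $\M^i$.
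\end{proof}

\begin{theorem}[no returns]\label{thm_no_return}
A nonflat ancient low entropy flow has no returns, and satisfies $\mathbf{H}\neq0$ at all regular points.
\end{theorem}

\begin{proof}
Suppose $\M$ has a return $(X_0,r_0)$, say with $X_0=0$. Iterating Proposition \ref{prop_growth} we obtain returns $(X_k,r_k)$ with $r_{k+1}\geq(1+\Lambda^{-1})r_k$ and
\begin{equation}
d(0,X_k)\leq\Lambda(r_1+\dots+r_k)\leq\Lambda(\Lambda+1)\,r_k.
\end{equation}
Thus $r_k\to\infty$, and $\D_{1/r_k}\M$ has a return of size $1$ at bounded distance from the origin. Consequently, some blowdown of $\M$ has a return. This is impossible, since the blowdown is a round shrinking sphere or cylinder. The second assertion now follows from Corollary \ref{cor_zero}.
\end{proof}

\section{Noncollapsing and convexity}\label{sec_convex}

By Theorem \ref{thm_no_return} we can orient the regular part of any nonflat ancient low entropy flow by the unit normal $\nu$ for which $\mathbf{H}=H\nu$ and $H=\mathrm{tr}A>0$.

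\subsection{Curvature estimates}

\begin{proposition}[curvature estimates]\label{prop_curv}
There are universal constants $\alpha>0$ and $C_0<\infty$ such that at every regular point of every nonflat ancient low entropy flow the $\alpha$-noncollapsing condition holds, and
\begin{equation}
|\nabla H|\leq C_0H^2,\qquad\qquad A\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Given any sequence of regular points of such flows, move them to the origin and rescale such that $R=1$. By Lemma \ref{lemma_scale} a subsequence converges to a nonflat flow, smoothly and with multiplicity one near the origin, and by Theorem \ref{thm_no_return} the limit has $H(0)>0$. By scale invariance, this proves the existence of $\alpha$ and $C_0$. It also shows that the supremum $m$ of $|A|^2/H^2$, taken over all regular points of all such flows, is attained on some flow $\M$.

Suppose that $m>1$. Then $\M$ is not a cylinder, and $|A|^2/H^2$ tends to $1/2$ at its singular points. Hence, the set $\N$ of regular points where $|A|^2/H^2=m$ is closed. It is backward open by the strong maximum principle for Huisken's equation \cite{Huisken}
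\begin{equation}
\big(\partial_t-\Delta-2\nabla\log H\cdot\nabla\big)\frac{|A|^2}{H^2}=-\frac{2}{H^4}\,|H\nabla A-\nabla H\otimes A|^2.
\end{equation}
By Lemma \ref{lemma_prop} the value $m$ is then attained on a sphere or cylinder, where $|A|^2/H^2\leq1$; a contradiction. Thus $|A|^2\leq H^2$, which for a surface with $H>0$ means that $A\geq0$.
\end{proof}

\subsection{The arrival time}

From now on, $\M$ is an ancient low entropy flow that is neither a plane nor a round shrinking cylinder. Since it has no returns, we can define its \emph{arrival time} $u:\R^3\to(-\infty,\infty]$ by $u(x)=t$ if $x\in M_t$, and $u(x)=\infty$ if there is no such $t$. Set
\begin{equation}
K_t=\{u\geq t\},\qquad\qquad T=\sup u.
\end{equation}

\begin{theorem}[convexity]\label{thm_convex}
For every $t<T$ the set $K_t$ is a closed convex domain whose boundary $M_t$ consists of regular points. The function $u$ is smooth on $\{u<T\}$, with gradient $Du=\nu/H$. Moreover, if one of the domains $K_t$, $t<T$, contains a ray in direction $e$, then all of them do.
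\end{theorem}

\begin{proof}
By Proposition \ref{prop_coarse}(i) we have $\mathrm{dist}(0,M_t)\to\infty$ as $t\to-\infty$. Since $\M$ is closed, it follows that $u$ is lower semicontinuous. If $(x,t)$ is a regular point, then $u$ is smooth near $x$ with $Du=\nu/H$, by the implicit function theorem. If $(x,t)$ is singular, then the spheres from Proposition \ref{prop_coarse}(ii) sweep out a punctured neighborhood of $x$, so $u$ is continuous at $x$ and has a strict local maximum there. In particular, $u:\R^3\to(-\infty,\infty]$ is continuous.

If some $K_t$ is not convex, then there is a segment $\sigma$ on which the minimum $s$ of $u$ is smaller than the values at both endpoints. Let $x\in\sigma$ be a point with $u(x)=s$. It is not a strict local maximum, so $(x,s)$ is regular, and $\sigma$ lies in the tangent plane of $M_s$ at $x$. Since $A\geq0$, we have $u\leq s$ on this plane near $x$. Hence, $\sigma\cap\{u=s\}$ is open and closed in $\sigma$, which is absurd. So all $K_t$ are convex. In particular, a strict local maximum of $u$ is a global one, i.e. there are no singularities before time $T$. Thus $M_t=\partial K_t$ is smooth for $t<T$.

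For the last assertion, recall that a closed convex set that contains a ray in direction $e$ is mapped into itself by all translations in that direction. As the domains are nested, it suffices to pass from $K_t$ to $K_{t_0}$, where $t<t_0<T$. Choose an open ball $B(p,a)\subset K_{t_0}$. If $K_t$ contains a ray in direction $e$, then it contains $B(p+se,a)$ for all $s\geq0$. Comparison with shrinking spheres gives $u(p+se)\geq t+a^2/4$. After finitely many such steps we obtain $p+se\in K_{t_0}$ for all $s\geq0$.
\end{proof}

\section{Completion of the classification}\label{sec_class}

Let $\M$ be as in Theorem \ref{thm_convex}. Then $T$ is its extinction time, and the domains $K_t$, $t<T$, are either all noncompact or all compact. It is enough to identify $\M$ with one of the model flows for $t<T$, since by unit-regularity $\M$ cannot disappear while the model is still smooth.

\subsection{The noncompact case}

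After a rotation, we can assume that all $K_t$ contain rays in direction $e_3$. Fix an arbitrary time less than $T$, and shift it to $0$. Let
\begin{equation}
\Omega=\{u\leq0\},\qquad\qquad\Omega_r=\Omega\cap\bar{B}_r,
\end{equation}
where $B_r=B(0,r)$. Then $u$ is smooth on $\Omega$, and $\partial_3u\geq0$.

The inequality $\langle\nu,e_3\rangle\geq0$ passes to every blowdown, so every blowdown is the cylinder around the $x_3$-axis. In cylindrical coordinates $(\rho,\theta,z)$ this means that
\begin{equation}\label{eq_blowdown}
u^r(x):=r^{-2}u(rx)\to-\tfrac12\rho^2\qquad\textrm{as }r\to\infty,
\end{equation}
smoothly on compact subsets of $\{\rho>0\}$.

\begin{lemma}[gradient bound]\label{lemma_grad}
Let $0<\delta\leq1$. For all sufficiently large $r$ and all $x\in\bar{B}_2$ the following holds.
\begin{enumerate}
\item[(i)] If $u^r(x)\leq-\delta^2$, then $\rho(x)>\delta$.
\item[(ii)] If $-\delta^2\leq u^r(x)\leq0$, then $|Du^r(x)|\leq3\delta/\alpha$.
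\end{enumerate}
In particular, $|Du|\leq3r/\alpha$ on $\Omega_r$ for large $r$.
\end{lemma}

\begin{proof}
By \eqref{eq_blowdown}, for large $r$ we have $u^r>-\delta^2$ on $\{\rho=\delta,|z|\leq2\}$, and hence on its convex hull. This gives (i). We also have $u^r<-\delta^2$ on $\bar{B}_8\cap\{\rho\geq2\delta\}$, so $\bar{B}_8\cap\{u^r\geq-\delta^2\}$ contains no ball of radius $3\delta$. Since $|Du^r|$ is the reciprocal of the mean curvature of the rescaled flow, (ii) follows from $\alpha$-noncollapsing. For the last assertion take $\delta=1$ and $x\in\bar{B}_1$.
\end{proof}

We identify functions on $\Omega$ with functions on $\M\cap\{t\leq0\}$, and consider the operator
\begin{equation}
Lw:=\frac1H\big(\partial_t-\Delta-|A|^2\big)(Hw)=\big(\partial_t-\Delta-2\nabla\log H\cdot\nabla\big)w.
\end{equation}
Here $\partial_t$ is the derivative along the normal motion, and $\nabla$ and $\Delta$ are taken on $M_t$. If $\xi$ is a Killing field of $\R^3$, then $\langle\xi,\nu\rangle$ solves the linearized mean curvature flow, i.e. $L\langle\xi,Du\rangle=0$. Moreover,
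\begin{equation}\label{eq_LH}
L(1/H)=-|A|^2/H\leq-H/2.
\end{equation}
On the shrinking cylinder, where $t=-\rho^2/2$, the equation $Lw=0$ reads
\begin{equation}\label{eq_cyl}
\partial_tw=\partial_z^2w+\frac{1}{2|t|}\partial_\theta^2w.
\end{equation}
Writing $\hat{w}_k(z,t)=\frac{1}{2\pi}\int_0^{2\pi}we^{-\mathrm{i}k\theta}\,d\theta$, this says that
\begin{equation}\label{eq_modes}
(\partial_t-\partial_z^2)\big(|t|^{-k^2/2}\hat{w}_k\big)=0\qquad\textrm{for all }k\in\mathbb{Z}.
\end{equation}

Given a sequence $r_i\to\infty$, we abbreviate $u_i=u^{r_i}$ and $\Omega^i_\ell=\{u_i\leq0\}\cap\bar{B}_\ell$, and we denote the operator of the rescaled flow $\D_{1/r_i}\M$ again by $L$.

\begin{proposition}[no concentration on the axis]\label{prop_nonconc}
Let $\ell\geq3$, and let $w_i$ be uniformly bounded solutions of $Lw_i=0$ on $\Omega^i_\ell$. Then a subsequence converges smoothly on compact subsets of $B_\ell\cap\{\rho>0\}$ to a solution $w$ of \eqref{eq_cyl}, and along this subsequence
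\begin{equation}\label{eq_nonconc}
\limsup_{i\to\infty}\,\sup_{\Omega^i_1}|w_i|\leq\sup_{\bar{B}_2\cap\{\rho>0\}}|w|.
\end{equation}
\end{proposition}

\begin{proof}
The convergence follows from \eqref{eq_blowdown} and interior estimates. Suppose $|w_i|\leq b$, denote the right hand side of \eqref{eq_nonconc} by $m$, and fix $\delta\in(0,1)$. By Lemma \ref{lemma_grad}(i), for large $i$ we have
\begin{equation}\label{eq_early}
|w_i|\leq m+\delta\qquad\textrm{on }\bar{B}_2\cap\{u_i\leq-\delta^2\}.
\end{equation}
It remains to consider points $p\in\bar{B}_1$ with $-\delta^2\leq u_i(p)\leq0$. On the compact part of the rescaled flow where $|x|\leq2$ and $-\delta^2\leq t\leq0$, we use the barrier
\begin{equation}
\Phi=|x-p|^2+4(t+\delta^2)+24C_0\Big(\frac{3\delta}{\alpha}-\frac1H\Big).
\end{equation}
By Lemma \ref{lemma_grad}(ii) all three terms are nonnegative, and $\Phi\geq1$ where $|x|=2$. Using $(\partial_t-\Delta)(|x-p|^2+4t)=0$, the bounds $|\nabla\log H|\leq C_0H$ and $|x-p|\leq3$, and \eqref{eq_LH}, we compute
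\begin{equation}
L\Phi\geq-12C_0H+12C_0H=0.
\end{equation}
In view of \eqref{eq_early} we have $|w_i|\leq m+\delta+b\Phi$ on the parabolic boundary, and hence everywhere by the maximum principle. In particular,
\begin{equation}
|w_i(p)|\leq m+\delta+b\,(4\delta^2+72C_0\delta/\alpha).
\end{equation}
Since $\delta$ was arbitrary, this proves the proposition.
\end{proof}

\begin{theorem}[translation]\label{thm_transl}
The function $\partial_3u$ is constant on $\Omega$.
\end{theorem}

\begin{proof}
The function $f=\partial_3u-\inf_\Omega\partial_3u$ satisfies $Lf=0$ and $\inf_\Omega f=0$. Suppose that $f\not\equiv0$, and let $S(r)=\sup_{\Omega_r}f$. By Lemma \ref{lemma_grad} we have $S(r)=O(r)$. Hence, we can choose $r_i\geq i$ at which $r^{-3/2}S(r)$ is at least half of its supremum over $[i,\infty)$. Then the functions $w_i(x)=f(r_ix)/S(r_i)$ satisfy
\begin{equation}\label{eq_osc}
\sup_{\Omega^i_1}w_i=1,\qquad\qquad\inf_{\Omega^i_1}w_i\to0,
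\end{equation}
and $0\leq w_i\leq2\ell^{3/2}$ on $\Omega^i_\ell$ for all $\ell\geq1$. A diagonal subsequence converges to a solution $w$ of \eqref{eq_cyl} on $\{\rho>0\}$ with $0\leq w\leq2(1+z^2+2|t|)^{3/4}$.

The average $\hat{w}_0$ solves the heat equation on $\R\times(-\infty,0)$ and grows subquadratically, so $\partial_z^2\hat{w}_0=0$ by interior estimates. Being nonnegative, $\hat{w}_0$ is therefore a constant $a$. Since $w\geq0$, it follows that $|\hat{w}_k|\leq a$ for all $k$. For $k\neq0$ the solution $|t|^{-k^2/2}\hat{w}_k$ of the heat equation thus tends to zero uniformly as $t\to-\infty$, so it vanishes by the maximum principle. Hence $w\equiv a$.

Applying Proposition \ref{prop_nonconc} (no concentration on the axis) to $w_i-a$, we infer that $\sup_{\Omega^i_1}|w_i-a|\to0$. This contradicts \eqref{eq_osc}.
\end{proof}

\begin{theorem}[rotational symmetry]\label{thm_rot}
The surfaces $M_t$, $t<0$, are rotationally symmetric around a common vertical axis.
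\end{theorem}

\begin{proof}
Let $f=x_1\partial_2u-x_2\partial_1u$ and $V=\mathrm{span}\{1,\partial_1u,\partial_2u\}$. On $\Omega$ these functions are annihilated by $L$, and by Theorem \ref{thm_transl} also by $\partial_3$. Consider the nondecreasing function
\begin{equation}
E(r)=\min_{v\in V}\,\sup_{\Omega_r}|f-v|.
\end{equation}
We claim that for all large $r$ we have
\begin{equation}\label{eq_decay}
E(r)\leq100^{-3}E(100r).
\end{equation}
Suppose this fails along a sequence $r_i\to\infty$. Choose $v_i\in V$ realizing $E(100r_i)>0$, and set $w_i(x)=(f-v_i)(r_ix)/E(100r_i)$. A subsequence converges to a solution $w$ of \eqref{eq_cyl} on $B_{100}\cap\{\rho>0\}$ with $|w|\leq1$ and $\partial_zw=0$. By \eqref{eq_modes} each $\hat{w}_k$ is a multiple of $\rho^{k^2}$, so $|\hat{w}_k|\leq(\rho/100)^{k^2}$. The modes with $|k|\leq1$ add up to an affine function $a_0+a_1x_1+a_2x_2$, and for $\rho\leq2$ we get
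\begin{equation}
|w-a_0-a_1x_1-a_2x_2|\leq2\sum_{k\geq2}50^{-k^2}<100^{-3}.
\end{equation}
For $j=1,2$ the functions $\partial_ju_i$ converge to $-x_j$ by \eqref{eq_blowdown}, and are uniformly bounded on $\Omega^i_3$ by Lemma \ref{lemma_grad}. Thus, for large $i$ Proposition \ref{prop_nonconc} yields
\begin{equation}
\frac{E(r_i)}{E(100r_i)}\leq\sup_{\Omega^i_1}|w_i-a_0+a_1\partial_1u_i+a_2\partial_2u_i|<100^{-3}.
\end{equation}
This contradiction proves \eqref{eq_decay}.

Since $E(r)=O(r^2)$ by Lemma \ref{lemma_grad}, iterating \eqref{eq_decay} gives $E(r)=0$ for all large $r$. The sets $\{v\in V:v=f\textrm{ on }\Omega_r\}$ form a decreasing family of nonempty affine subspaces of $V$, so they have a common element. After a horizontal translation, this means that $\partial_\theta u$ is constant on $\Omega$. The constant must vanish. Indeed, otherwise, starting at a point with $u<0$ and moving around the axis in the direction in which $u$ decreases, we would stay in $\Omega$ and come back with a smaller value of $u$. This proves the theorem.
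\end{proof}

\begin{corollary}[noncompact case]\label{cor_bowl}
$\M$ is a translating bowl soliton.
\end{corollary}

\begin{proof}
Let $a\geq0$ be the constant value of $\partial_3u=\langle\nu,e_3\rangle/H$ on $\Omega$. If $a=0$, then the convex rotationally symmetric surfaces $M_t$, $t<0$, are round cylinders. If $a>0$, then they translate with velocity $e_3/a$. In this case the axis, which meets $K_t$ by convexity and symmetry, leaves $K_t$ in the downward direction, because otherwise the convex set $K_t$ would split off a vertical line. So $M_t$ crosses the axis, and is a bowl. Since the time that we shifted to $0$ was an arbitrary time less than $T$, the flow $\M$ is a cylinder or a bowl, and the former was excluded.
\end{proof}

\subsection{The compact case}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\M$ be an ancient low entropy flow other than a plane or a round shrinking cylinder. By Theorem \ref{thm_convex} (convexity), for $t<T$ it is a smooth flow of boundaries of convex domains. If these are noncompact, then $\M$ is a bowl by Corollary \ref{cor_bowl}. Otherwise, $\M$ is an ancient flow of closed convex surfaces, which is $\alpha$-noncollapsed by Proposition \ref{prop_curv} (curvature estimates). If it is selfsimilar, then it is a round shrinking sphere by Theorem \ref{thm_BW}, and if not, then it is an ancient oval by Theorem \ref{thm_ADS}.
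\end{proof}

\begin{remark}[sharp entropy threshold]
As in \cite[Cor. 1.4]{CHH}, the entropy assumption can be relaxed. It is enough that $\Ent[\M]<2$, and that planes, spheres and cylinders are the only smooth embedded shrinkers with entropy at most $\Ent[\M]$. By \cite[Cor. 1.2]{BW} this holds whenever $\Ent[\M]\leq\sqrt{2\pi/e}+\delta$, for some universal $\delta>0$. Indeed, the first paragraph of the proof of Proposition \ref{prop_coarse} then still applies to the blowdowns of $\M$, and monotonicity gives $\Ent[\M]\leq\sqrt{2\pi/e}$.
\end{remark}

\end{document}
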